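\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\uU}{\underline{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Strongly Nonlinear Geometric Optics for the Kerr Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify geometric optics for the three-dimensional Maxwell system with a Kerr nonlinearity, for light whose amplitude stays fixed as the wavelength $h$ tends to zero. Such light changes the refractive index at leading order, so the eikonal equation is coupled to the intensity. In a defocusing medium, every smooth solution of the coupled system that has positive intensity and is a plane wave near infinity is realized by exact circularly polarized waves, for as long as it stays smooth. These waves are stable under perturbations of size $h^N$. Neither analyticity nor smallness is assumed. In a focusing medium, the stability fails already for plane waves.
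\end{abstract}
\maketitle

\section{Introduction}

This paper is about light that is intense enough to bend its own rays. We use the Maxwell system in $\R_t\times\R^3_x$, with the vacuum constants normalized to one,
\begin{equation}\label{max}
\p_tD-\curl B=0,\qquad \p_tB+\curl E=0,\qquad \dv D=\dv B=0,
\end{equation}
and our main example of a constitutive relation is the Kerr law
\begin{equation}\label{kerr}
D=\big(1+\chi^{(1)}(x)+\chi^{(3)}(x)|E|^2\big)E .
\end{equation}
Eptaminitakis and Stefanov \cite{ES} justified the DC Kerr effect in this model when $\chi^{(3)}|E|^2$ is comparable to the wavelength $h$. The nonlinearity then shifts the phase of a beam, while the rays remain those of the linear medium. They observe that the rays depend on the solution once $\chi^{(3)}|E|^2\sim1$, and they leave the strongly nonlinear regime aside because of its difficulty, see \cite[Sections 4.1 and 9]{ES}. It is the regime in which physicists describe self-focusing and self-defocusing by rays \cite{ASK}.

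Fields of size one and wavelength $h$ have derivatives of size $1/h$. The general theory therefore gives existence for a time $O(h)$, and it bounds the growth of errors only by $e^{Ct/h}$. Circularly polarized plane waves do not steepen, since $|E|$ is constant \cite{Ca}. The question is whether such waves survive for a time independent of $h$ when the intensity, the wave fronts and the medium vary in space. We show in Theorem~\ref{thm1} that they do if $\chi^{(3)}<0$, at every amplitude for which the system is hyperbolic. Theorem~\ref{thm2} shows that their stability requires this sign.

Rigorous nonlinear geometric optics for quasilinear systems is mostly weakly nonlinear, see \cite{Gu,JMR}. Its applications to inverse problems \cite{SS,ES2,ES,NS}, and recent work on grazing rays \cite{WW}, also use phases that do not depend on the amplitude. Oscillations of size one were studied formally by Serre \cite{Se}, and justified in one space dimension in \cite{He,CG}. The closest earlier work in several dimensions is that of Cheverry, Gu\`es and M\'etivier \cite{CGM1,CGM2}. They show that large oscillations on a linearly degenerate field can be violently unstable, and they prove stability under structural conditions modeled on the entropy waves of gas dynamics. The characteristic speed of those waves is linear in the covector, whereas light has a curved characteristic cone. To our knowledge, no justification for smooth data was known for light waves of size one in several dimensions.

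Our limit system is a case of Whitham's modulation equations \cite{Wh}. Its counterpart for the semiclassical Schr\"odinger equation was justified by G\'erard \cite{Ge} for analytic data and by Grenier \cite{Gr} for Sobolev data in the defocusing case. As in Chiron and Rousset \cite{CR}, we combine an expansion to all orders with a linearized energy that loses only a power of $h$. Using a null vector field with a small transversal correction as a multiplier is reminiscent of Christodoulou's short pulse method \cite{Ch}. The new point is that in a defocusing medium, the beam is the \emph{slowest} wave of the birefringent medium that it creates. An observer who trails the beam by $O(h^2)$ in speed thus sees a positive energy. We show that this energy grows at a rate independent of $h$, provided that the observer also follows the transport of the amplitude and of the polarization.

\section{Main results}

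We allow any isotropic instantaneous law, solved for the electric field:
\begin{equation}\label{law}
E=F(x,D):=\kappa(x,|D|^2)D .
\end{equation}
Here $\kappa(x,s)$ is smooth on an open set $\mathcal O\subset\R^3\times(0,\infty)$, both $\kappa$ and $\mathcal O$ are independent of $x$ for large $|x|$, and the hyperbolicity conditions
\begin{equation}\label{hyp}
\kappa>0,\qquad \kappa+2s\kappa_s>0
\end{equation}
hold. The medium is \emph{defocusing} if $\kappa_s>0$ and \emph{focusing} if $\kappa_s<0$. For the Kerr law, set $\epsilon=1+\chi^{(1)}+\chi^{(3)}|E|^2$ and $\epsilon'=\epsilon+2\chi^{(3)}|E|^2$. Then $\kappa=1/\epsilon$, $\kappa+2s\kappa_s=1/\epsilon'$, and $\kappa_s=-\chi^{(3)}/(\epsilon^3\epsilon')$. So defocusing means $\chi^{(3)}<0$.

In a homogeneous medium, with $s_\infty$ constant and $c_\infty=\kappa(s_\infty)^{1/2}$, the plane wave
\begin{equation}\label{plane}
D=\sqrt{s_\infty}\,(0,\cos\theta,\sin\theta),\qquad B=c_\infty(1,0,0)\times D,\qquad \theta=\frac{x_1-c_\infty t}{h},
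\end{equation}
is an exact solution. Its modulations are governed by the following system for a phase $\phi$ and an intensity $s$:
\begin{equation}\label{lim}
\p_t\phi+c|\nabla\phi|=0,\qquad
\p_t\Big(\frac{cs}{|\nabla\phi|}\Big)+\dv\Big(\frac{c^2s\,\nabla\phi}{|\nabla\phi|^2}\Big)=0,\qquad c=\kappa(x,s)^{1/2}.
\end{equation}
We call a smooth solution on $[0,T]\times\R^3$ \emph{admissible} if $\nabla\phi\ne0$, $(x,s(t,x))\in\mathcal O$, and $(\phi,s)=(x_1-c_\infty t,s_\infty)$ for large $|x|$. In a defocusing medium, all smooth initial data with these properties generate an admissible solution for some $T>0$, see Lemma~\ref{lem_hyp}.

Set $\nu=\nabla\phi/|\nabla\phi|$. At $t=0$, complete $\nu$ to a smooth positive orthonormal frame $(e_1,e_2,\nu)$ that agrees with the frame in \eqref{plane} for large $|x|$. This is possible because oriented plane bundles over $S^3$ are trivial. We extend the frame by Rytov's law,
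\begin{equation}\label{rytov}
(\p_t+c\nu\cdot\nabla)e_i=(\nabla c\times\nu)\times e_i ,
\end{equation}
where $\nabla c$ is the total gradient of $c(x,s(t,x))$.

\begin{theorem}\label{thm1}
Assume $\kappa_s>0$. Let $(\phi_0,s_0)$ be an admissible solution of \eqref{lim} on $[0,T]\times\R^3$, with speed $c_0$ and frame $(e_1,e_2,\nu_0)$.
\begin{enumerate}[label=(\alph*)]
\item \emph{[Existence of the beam.]} There is a smooth function $\phi_1$ such that, for all small $h>0$, the system \eqref{max}, \eqref{law} has a smooth solution on $[0,T]\times\R^3$ satisfying, uniformly,
\begin{equation}\label{lead}
\begin{gathered}
D_h=\sqrt{s_0}\,\Big(e_1\cos\Big(\frac{\phi_0}h+\phi_1\Big)+e_2\sin\Big(\frac{\phi_0}h+\phi_1\Big)\Big)+O(h),\\
E_h=c_0^2D_h+O(h),\qquad B_h=c_0\nu_0\times D_h+O(h).
\end{gathered}
\end{equation}
It differs from the asymptotic solution of Proposition~\ref{prop_as} by $O(h^\infty)$ in $C([0,T];H^m(\R^3))$ for every $m$.

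\item \emph{[Stability of the beam.]} For every integer $m\ge5$ there is $K$ such that the following holds for each $N\ge K$ and all small $h$. Let $w_0,w_1\in H^\infty(\R^3)$ satisfy
\[
\dv w_1=0,\qquad \|w_0\|_{H^{m+1}}+\|w_1\|_{H^m}\le h^N .
\]
Then the solution $(D,B)$ with initial data $(D_h+\curl w_0,\,B_h+w_1)|_{t=0}$ is smooth on $[0,T]\times\R^3$, and
\[
\sup_{0\le t\le T}\|(D-D_h,B-B_h)(t)\|_{H^m}\le h^{N-K}.
\]
\end{enumerate}
\end{theorem}

The time $T$ is restricted only by the smoothness of the solution of \eqref{lim}. The medium may be inhomogeneous, and the index change caused by the beam need not be small. A reflection gives beams of the opposite handedness.

\begin{theorem}\label{thm2}
Let $\kappa$ be independent of $x$, with $\kappa_s(s_\infty)<0$, and let $(D_h,B_h)$ be the plane wave \eqref{plane}. For every $N\ge1$ there are times $t_h=O(h|\log h|)$ and divergence free fields $w_1\in C_0^\infty(\{|x|<1\})$, with $\p^\alpha w_1=O(h^{N-|\alpha|})$, that have the following property for small $h$. If the solution with initial data $(D_h,B_h+w_1)|_{t=0}$ is smooth on $[0,t_h]\times\R^3$, then
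\[
\sup_{[0,t_h]\times\R^3}\big(|D-D_h|+|B-B_h|\big)\ge C^{-1}h^{N/2},
\]
with $C$ independent of $h$.
\end{theorem}

Taking $N$ large, we see that Theorem~\ref{thm1}(b) is false in a focusing medium, for every $m$, $K$ and $T$. The mechanism is the filamentation found by Bespalov and Talanov \cite{BT} for the envelope equation.

In Section~\ref{sec_red}, we pass to a vector potential. The asymptotic solution is built in Section~\ref{sec_go}. Section~\ref{sec_lin} contains the uniform estimates for the linearized equation, which are the core of the paper. We prove Theorem~\ref{thm1} in Section~\ref{sec_ex} and Theorem~\ref{thm2} in Section~\ref{sec_foc}.

\section{Reduction to a second order system}\label{sec_red}

By \eqref{hyp}, the matrix
\[
F'(x,D):=\p_DF=\kappa\,\Id+2\kappa_s\,D\otimes D
\]
is symmetric and positive definite. The evolution equations in \eqref{max} are therefore symmetric hyperbolic, and they preserve the divergence conditions. We use the standard local theory of such systems \cite[Chapter 2]{Ma}. Smooth solutions are unique and propagate with finite speed. An $H^\infty$ perturbation of a smooth reference field, which has bounded derivatives and an $H^\infty$ residual, exists locally in time. It remains in $H^\infty$ as long as it is bounded in $W^{1,\infty}$ and the values of the solution stay away from the boundary of the domain of $F$.

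The fields $D=\curl A$ and $B=\p_tA$ solve \eqref{max}, \eqref{law} if
\begin{equation}\label{pot}
\p_t^2A+\curl F(x,\curl A)=0,\qquad \dv A=0 .
\end{equation}
Suppose that $A^a$ is divergence free and solves the first equation with a right-hand side $f$. Set $D^a=\curl A^a$ and $B^a=\p_tA^a$. Let $(D,B)$ be the exact solution with initial data $(D^a+\curl w_0,B^a+w_1)|_{t=0}$, where $\dv w_0=\dv w_1=0$, and define
\[
w(t)=w_0+\int_0^t(B-B^a)\,dt' .
\]
Then $\dv w=0$, $D-D^a=\curl w$, $B-B^a=\p_tw$, and
\begin{equation}\label{diff}
\p_t^2w+\curl(M\curl w)=-f-\curl\cN(\curl w),
\end{equation}
where
\[
M=F'(x,D^a),\qquad \cN(d)=F(x,D^a+d)-F(x,D^a)-Md .
\]

\section{The strongly nonlinear geometric optics}\label{sec_go}

\subsection{The general setup}
Let $\phi$ be any phase with $\nabla\phi\neq0$ and $\p_t\phi<0$. We associate with it
\[
\omega=-\p_t\phi,\qquad k=|\nabla\phi|,\qquad \nu=\nabla\phi/k,\qquad c=\omega/k,\qquad v=c\nu,
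\]
and the vector fields
\[
V=\p_t+v\cdot\nabla,\qquad \p_\nu=\nu\cdot\nabla,\qquad \nabla'=\nabla-\nu\p_\nu .
\]
Thus $V\phi=0$ and $\nabla'\phi=0$. Differentiating the identity $\p_t\phi+c|\nabla\phi|=0$, we get
\begin{equation}\label{ray}
V\omega=\frac{\omega\,\p_tc}{c},\qquad V\nu=-\nabla'c=\Omega\times\nu,\qquad\text{where }\ \Omega:=\nabla c\times\nu .
\end{equation}
The transport operator $X$, acting on vector fields, is defined by
\[
X=V+\Gamma,\qquad \Gamma w=\lambda w-\Omega\times w,\qquad \lambda=\tfrac12\big(c^{-1}\p_tc+\dv v\big).
\]
It is a factor of the wave operator
\[
Pw=\p_t^2w+\curl(c^2\curl w)-\nabla(c^2\dv w),
\]
in the following sense. The parameter $\delta$ is zero in this section and positive in Section~\ref{sec_lin}.

\begin{lemma}\label{lem_fac}
For $0\le\delta\le1/2$, set
\[
u=(1-\delta)v,\qquad U=\p_t+u\cdot\nabla,\qquad \uU=\p_t-u\cdot\nabla,\qquad Z=U+\Gamma .
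\]
Then
\begin{equation}\label{fac}
Pw=\uU Zw-\dv\big((c^2\Id-u\otimes u)\nabla w\big)+Gw,
\end{equation}
where $Gw$ is a linear combination of $w$, $Uw$, $\nabla'_jw$ and $\delta\p_jw$. Its matrix coefficients are smooth functions of $\delta$ and of the derivatives of $\phi$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo terms of the form $Gw$, and set $q=\p_\nu w$, so that $\p_jw\equiv\nu_jq$. The spatial part of $(Pw)_i$ is
\[
-\dv(c^2\nabla w_i)+\sum_j(\p_jc^2)\p_iw_j-(\p_ic^2)\dv w .
\]
Its first order terms are
\[
\equiv2c\big((\nabla c\cdot q)\nu-(\nu\cdot q)\nabla c\big)=2c\,\Omega\times q .
\]
Next,
\[
\p_t^2w-\dv(c^2\nabla w)=\uU Uw-\dv\big((c^2\Id-u\otimes u)\nabla w\big)-\big(\p_tu+(\dv u)u\big)\cdot\nabla w,
\]
and the last term is $\equiv-2c\lambda q$. These two contributions add up to $-2c\Gamma q$. Finally,
\[
\uU(\Gamma w)=U(\Gamma w)-2u\cdot\nabla(\Gamma w)\equiv-2c\Gamma q. \qedhere
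\]
\end{proof}

We seek $A=h\cA(t,x,\phi/h)$, with a profile $\cA(t,x,\theta)$ that changes sign under $\theta\mapsto\theta+\pi$. Such functions will be called \emph{odd}, and $\pi$-periodic functions will be called \emph{even}. The operator $\p_\theta$ is invertible on odd functions and on even functions of mean zero. On profiles, $h\p_t$ and $h\nabla$ act as the commuting operators
\[
\cD_t=h\p_t-\omega\p_\theta,\qquad \cD=h\nabla+k\nu\p_\theta .
\]
We introduce one more unknown $\mu(t,x,\theta)$, even and of mean zero, and impose
\begin{align}
\cD\cdot\cA&=0,\label{W1}\\
c^2+h^2\mu&=\kappa(x,|\cD\times\cA|^2).\label{W2}
\end{align}
Take $\delta=0$ in \eqref{fac}. Since $\uU\phi=-2\omega$, and all the other derivatives in \eqref{fac} annihilate $\phi$, we find that under \eqref{W1} and \eqref{W2},
\begin{equation}\label{res}
\cD_t^2\cA+\cD\times F(x,\cD\times\cA)=-2h\omega X\p_\theta\cA+h^2\big(P\cA+\cD\times(\mu\,\cD\times\cA)\big).
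\end{equation}
On the right, $X$ and $P$ act with $\theta$ fixed. We have to make \eqref{res} vanish.

Let $(e_1,e_2,\nu)$ be a positive orthonormal frame with $Ve_i=\Omega\times e_i$. By \eqref{ray}, this equation preserves such frames. Set
\[
n=e_1\cos\theta+e_2\sin\theta,\qquad n_\perp=\p_\theta n=\nu\times n,
\]
and write
\[
\p_\theta\cA=-a\,n_\perp+b\,n+\zeta\nu ,
\]
with $a,b$ even and $\zeta$ odd. In these components $X$ acts as the scalar operator $V+\lambda$, and
\begin{equation}\label{Dprof}
\cD\times\cA=k(a\,n+b\,n_\perp)+h\curl\cA,\qquad \cD\cdot\cA=k\zeta+h\dv\cA .
\end{equation}

\subsection{The asymptotic solution: the leading term}
At leading order we take $b=\zeta=0$ and $a>0$ independent of $\theta$. The remaining equations are
\begin{equation}\label{Phi}
\Phi_1(\phi,a):=c^2-\kappa(x,k^2a^2)=0,\qquad \Phi_2(\phi,a):=(V+\lambda)a=0 .
\end{equation}
By \eqref{ray}, $\p_t(\omega a^2)+\dv(\omega a^2v)=2\omega a\,\Phi_2$. Hence \eqref{Phi} is the system \eqref{lim}, with $s=k^2a^2$.

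\begin{lemma}\label{lem_hyp}
Assume $\kappa_s>0$. After the elimination of $a$, the system \eqref{Phi} is a strictly hyperbolic scalar equation of second order for $\phi$. At an admissible solution, the linearized system
\[
\Phi_1'(\psi,\alpha)=f_1,\qquad \Phi_2'(\psi,\alpha)=f_2,\qquad \psi=\p_t\psi=0\ \text{ at } t=0,
\]
has a smooth solution on $[0,T]\times\R^3$ for all smooth compactly supported $f_1,f_2$, and it has finite speed of propagation.
\end{lemma}

\begin{proof}
Set $p=s\kappa_s/(2\kappa)>0$. The variations of $k$, $c$ and $\nu$ in the direction $\psi$ are $\p_\nu\psi$, $-V\psi/k$ and $\nabla'\psi/k$. The first linearized equation therefore gives
\[
\frac\alpha a=-\frac{V\psi}{2pck}-\frac{\p_\nu\psi}k-\frac{f_1}{2s\kappa_s}.
\]
We substitute this into the second one, using $\lambda=\frac12(c^{-1}Vc+c\dv\nu)$. The second order terms in $\psi$ are $-a/(2ck)$ times
\begin{equation}\label{wave}
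(1+p^{-1})V^2\psi+2cV\p_\nu\psi-c^2\nabla'\cdot\nabla'\psi .
\end{equation}
As a quadratic polynomial in the time frequency, the symbol of \eqref{wave} has discriminant
\[
4c^2\big((\nu\cdot\xi)^2+(1+p^{-1})|\xi'|^2\big),\qquad \xi'=\xi-(\nu\cdot\xi)\nu ,
\]
which is positive for $\xi\ne0$. This proves strict hyperbolicity. The solvability of the linear problem, and the local solvability of the nonlinear one, follow by reduction to a symmetric hyperbolic system.
\end{proof}

\subsection{Interpretation}
The rays are the integral curves of $V$, and by \eqref{ray} they turn at the rate $-\nabla'c$. This is Fermat's law for the speed $c(x,s(t,x))$, which the beam itself determines. Suppose that the medium is homogeneous and that $\phi=x_1$ at $t=0$. Then initially $\p_t\nu=-c_s\nabla's$. A bright spot thus pushes the rays outward, by an angle that does not shrink with $h$. Theorem~\ref{thm1} says that the energy of the exact solution follows these curved rays, because $E_h\times B_h=c_0^3s_0\nu_0+O(h)$.

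\subsection{The asymptotic solution: full expansion}
From now on, $\phi$ depends on $h$, and so do $c,\nu,V,\Omega,X$ and $P$. We call a function of $(t,x)$ and $h$ \emph{slow} if it is bounded together with all its $(t,x)$ derivatives, uniformly in $h$. We denote by $\cS$ the algebra of functions $g(t,x,\phi/h,h)$, where $g$ is $2\pi$-periodic in $\theta$ and is bounded together with all its $(t,x,\theta)$ derivatives, uniformly in $h$. The operators $V$, $\nabla'$, $h\p_t$ and $h\nabla$ preserve $\cS$.

\begin{proposition}\label{prop_as}
Under the assumptions of Theorem~\ref{thm1}, there are a phase $\phi\sim\sum_jh^j\phi_j$, with slow first derivatives, and a divergence free field $A^a\in h\cS$ with the following properties for small $h$.
\begin{enumerate}[label=(\roman*)]
\item Outside a fixed ball, $(D^a,B^a)$ is the plane wave \eqref{plane}. The residual $f$ is supported in that ball, and it is $O(h^\infty)$ with all derivatives.
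\item The fields $D^a$, $F(x,D^a)$ and $B^a$ satisfy \eqref{lead}.
\item There are $\mu,Y\in\cS$ and a slow scalar function $\gamma$ such that
\begin{equation}\label{struct}
M=(c^2+h^2\mu)\Id+Y\otimes Y,\qquad VY-\Omega\times Y-\gamma Y\in h\cS .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We first solve the profile equations in formal power series in $h$. The unknown series are $\phi,a,b,\zeta,\mu$ and the frame, and a subscript $j$ denotes the coefficient of $h^j$. We start from $\phi_0$, $a_0=\sqrt{s_0}/k_0$, $b_0=\zeta_0=0$, and the frame of Theorem~\ref{thm1}. We require \eqref{W1}, \eqref{W2}, and the vanishing of the $n_\perp$ and $n$ components of \eqref{res}, divided by $2h\omega$. These equations hold at order zero.

Let $j\ge1$. Suppose that $\mu$ is known up to order $j-2$, and that the other series are known up to order $j-1$. By \eqref{Dprof}, equation \eqref{W1} at order $j$ determines $\zeta_j$. In the other equations, $\mu_{j-1}$ enters only through
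\[
k_0\nu_0\times\p_\theta(\mu_{j-1}k_0a_0n_0)=k_0^2a_0\big(\p_\theta\mu_{j-1}\,n_{\perp,0}-\mu_{j-1}n_0\big).
\]
Set $\beta=k_0^2a_0/(2\omega_0)>0$. At order $j$, those equations read
\begin{align}
\Phi_1'(\phi_j,a_j)&=f_1,\label{h1}\\
\Phi_2'(\phi_j,a_j)+\beta\,\p_\theta\mu_{j-1}&=f_2,\label{h2}\\
(V_0+\lambda_0)b_j+\beta\mu_{j-1}&=f_3 .\label{h3}
\end{align}
Here $f_1,f_2,f_3$ are even and already known, and the linearizations are taken at $(\phi_0,a_0)$. The coefficient $b_j$ does not occur in \eqref{h1}, because $b_0=0$.

We solve the $\theta$-averages of \eqref{h1} and \eqref{h2} by Lemma~\ref{lem_hyp}. This gives $\phi_j$ and the mean of $a_j$. Since $\phi_j$ is independent of $\theta$ and $\kappa_sa_0\neq0$, the rest of \eqref{h1} determines the oscillating part of $a_j$ algebraically. The rest of \eqref{h2} then determines $\mu_{j-1}$, with mean zero. We find $b_j$ from \eqref{h3}, and the next coefficient of the frame from $Ve_i=\Omega\times e_i$, both with zero initial data. The frame stays orthonormal and adapted to $\nu$, since $\phi_j=0$ at $t=0$. The plane wave is an exact solution, so by finite speed all corrections are supported in one set $\{|x|\le R_0+c_*t\}$.

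The expression \eqref{res} now has the form $\rho\nu$, with $\rho$ odd. By \eqref{W1}, it is annihilated by $\cD\cdot$, so $k\p_\theta\rho+h\dv(\rho\nu)=0$. Induction on the order gives $\rho=0$. Thus \eqref{res} vanishes as a formal series.

The operator $\cD_t$ is invertible on odd formal series. Therefore $\mathcal B=-\cD_t^{-2}F(x,\cD\times\cA)$ satisfies $\cD\times\mathcal B=\cA$. By Borel's lemma, we may realize $\phi$ and $\mathcal B$ by functions smooth up to $h=0$, keeping the supports of the corrections. We set
\[
A^a=h^2\curl\big[\mathcal B(t,x,\phi/h,h)\big].
\]
This field is exactly divergence free, and it satisfies (i). Its leading terms are $D^a=\sqrt{s_0}\,n_0$ and $B^a=\omega_0a_0n_{\perp,0}$, modulo $h\cS$, evaluated at $\theta=\phi/h=\phi_0/h+\phi_1+O(h)$. This gives (ii).

Finally, set $\mu=h^{-2}(\kappa(x,|D^a|^2)-c^2)$, which lies in $\cS$ by \eqref{W2}, and set $Y=(2\kappa_s(x,|D^a|^2))^{1/2}D^a$. Then $Y=rn_0$ modulo $h\cS$, where $r=(2s_0\kappa_s(x,s_0))^{1/2}$ is slow and bounded below. Since $V\phi=0$, \eqref{rytov} gives $Vn_0=\Omega\times n_0$ modulo $h\cS$. Hence \eqref{struct} holds with $\gamma=Vr/r$.
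\end{proof}

\section{The linearized equation}\label{sec_lin}

In this section and the next, $C$ denotes constants independent of $h$. Norms without a subscript, scalar products and adjoints are those of $L^2(\R^3)$. Define
\[
Rw=Y\cdot\curl w,\qquad Lw=Pw+h^2\curl(\mu\curl w)+R^*Rw .
\]
By \eqref{struct}, $Lw$ is the left-hand side of \eqref{diff} when $\dv w=0$. The estimates below hold for all vector fields $w$.

We apply Lemma~\ref{lem_fac} with
\[
\delta=\Lambda h^2,
\]
where the constant $\Lambda$ satisfies $\Lambda\inf c^2\ge2\sup|\mu|+1$. Then $U=V-\Lambda h^2v\cdot\nabla$ preserves $\cS$.

Let $\cG_x$ be the space of operators, from vector fields to scalars, spanned over $\cS$ by
\[
w_i,\qquad \nabla'_jw_i,\qquad h\p_jw_i,\qquad Rw .
\]
Let $\cG$ be the space obtained by adding the generators $Uw_i$. Each $g\in\cG$ satisfies $\|gw\|\le C\|w\|_h$, where
\[
\|w\|_h^2:=\|w\|^2+\|Uw\|^2+\|\nabla'w\|^2+\|Rw\|^2+h^2\|\nabla w\|^2 .
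\]
Lemma~\ref{lem_fac} gives
\begin{equation}\label{Ldec}
L=\uU Z+Q+G,\qquad G\in\cG^3,
\end{equation}
where $Q$ is the symmetric operator with the quadratic form
\[
\langle Qw,w\rangle=\|c\nabla'w\|^2+\delta(2-\delta)\|c\,\p_\nu w\|^2+\|Rw\|^2+h^2\langle\mu\curl w,\curl w\rangle .
\]
Thus $Q$ is a finite sum of terms $g^*\sigma g$, with $g\in\cG_x$ and $\sigma\in\cS$. Since $|\curl w|^2\le2|\nabla w|^2$, our choice of $\Lambda$ yields
\begin{equation}\label{coer}
\langle Qw,w\rangle\ge C^{-1}\big(\|\nabla'w\|^2+\|Rw\|^2+h^2\|\nabla w\|^2\big).
\end{equation}
The defocusing assumption enters here, through the sign of the term $R^*R$.

The norm $\|w\|_h$ controls $\p_\nu w$ only with a factor $h$. The next lemma shows that no larger multiple of $\p_\nu w$ arises from commutation with $Z$.

\begin{lemma}\label{lem_good}
If $g\in\cG_x$, then $gZ-Ug\in\cG_x$. The same is true for $\cG$.
\end{lemma}

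\begin{proof}
Since $U$ preserves $\cS$, it is enough to check the generators. The claim is clear for $w_i$, $Uw_i$ and $h\p_jw_i$, because $u$ and $\Gamma$ are slow. The commutator $[V,\nabla_j']$ is a spatial vector field that has slow coefficients and annihilates $\phi$, so it is a combination of the fields $\nabla'_l$. Replacing $V$ by $U$ adds $\delta$ times a slow spatial vector field. This settles the case of $\nabla'_jw_i$.

It remains to consider $R$. We have
\[
RZ-UR=RX-VR-\delta[R,v\cdot\nabla],
\]
and the last term lies in $\cG_x$ because $\delta\nabla Y\in h\cS$. Write $\equiv$ for equality modulo $\cG_x$, componentwise, and set $q=\p_\nu w$. Then $\curl w\equiv\nu\times q$ and $hq\equiv0$. Since $\sum_i\nu_i\nabla v_i=\nabla c$,
\[
\curl(Xw)-V\curl w=\sum_i\nabla v_i\times\p_iw+\curl(\Gamma w)\equiv\nabla c\times q+\nu\times\Gamma q .
\]
By \eqref{struct},
\[
(VY)\cdot\curl w\equiv Y\cdot\big(\gamma\,\nu\times q-\Omega\times(\nu\times q)\big).
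\]
The Jacobi identity and \eqref{ray} give
\[
\Omega\times(\nu\times q)=-\nabla'c\times q+\nu\times(\Omega\times q).
\]
We combine these three formulas. The terms containing $\Omega$ or $\nabla'c$ cancel, and we are left with
\[
RXw-VRw\equiv(\p_\nu c+\lambda-\gamma)\,Y\cdot(\nu\times q)\equiv(\p_\nu c+\lambda-\gamma)Rw\equiv0 . \qedhere
\]
\end{proof}

We will repeatedly use the identity
\begin{equation}\label{ibp}
\frac{d}{dt}\langle y,z\rangle=\langle Uy,z\rangle+\langle y,Uz\rangle+\langle(\dv u)y,z\rangle .
\end{equation}

\begin{lemma}\label{lem_en}
The energy $\mathcal H(w)=\|w\|^2+\|Zw\|^2+\langle Qw,w\rangle$ satisfies
\[
C^{-1}\|w\|_h^2\le\mathcal H(w)\le C\|w\|_h^2,\qquad
\Big|\frac d{dt}\mathcal H(w)-2\langle Lw,Zw\rangle\Big|\le C\|w\|_h^2 .
\]
\end{lemma}

\begin{proof}
The first statement follows from \eqref{coer}. For the second, we pair \eqref{Ldec} with $2Zw$ and work modulo $O(\|w\|_h^2)$. The term $G$ does not contribute, and $\uU Z$ contributes $\frac d{dt}\|Zw\|^2$. By Lemma~\ref{lem_good} and \eqref{ibp}, a term $g^*\sigma g$ of $Q$ contributes
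\[
2\langle\sigma gw,gZw\rangle=2\langle\sigma gw,Ugw\rangle+O(\|w\|_h^2)=\frac d{dt}\langle\sigma gw,gw\rangle+O(\|w\|_h^2),
\]
since $U\sigma$ is bounded. Finally, $\frac d{dt}\|w\|^2=O(\|w\|_h^2)$ by \eqref{ibp}.
\end{proof}

In particular, the standard energy norm of a solution of $Lw=0$ grows at most by a factor $C/h$ on $[0,T]$, in terms of its $H^1\times L^2$ data. To estimate higher derivatives, we commute with $Z$ alone. Let $\cK$ be the space of finite sums of the operators
\[
g^*g',\qquad GZ,\qquad G,\qquad\text{where } g,g'\in\cG_x,\quad G\in\cG^3 .
\]

\begin{lemma}\label{lem_com}
There are a slow scalar function $\gamma_1$ and operators $K_{ij}\in\cK$ such that
\begin{equation}\label{com}
LZ^j=(Z+\gamma_1)^jL+\sum_{i<j}K_{ij}Z^i,\qquad j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The space $\cG_x$ is invariant under composition, on either side, with slow scalar functions. Hence $\cK$ is invariant under multiplication by them.

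We claim that $[Z,\cK]\subset\cK$. For $G$ and $GZ$, this follows from Lemma~\ref{lem_good}. The formal adjoints of $U$ and $Z$ in $(t,x)$ are $-U-\dv u$ and $-Z+2\lambda-\dv u$. Taking adjoints in Lemma~\ref{lem_good}, we therefore get $Zg^*=g^*U+g_1^*$, with $g_1\in\cG_x$. Applying that lemma to $g'$ as well, we conclude that $Zg^*g'-g^*g'Z\in\cK$. This proves the claim.

The commutator $[\uU,U]$ is a slow spatial vector field, and $\p_\nu=(U-\uU)/(2(1-\delta)c)$. Therefore $[\uU,Z]=\gamma_1\uU+G_1$, with $\gamma_1$ a slow scalar and $G_1\in\cG^3$. Since $Q+G\in\cK$, \eqref{Ldec} shows that, modulo $\cK$,
\[
[L,Z]=[\uU,Z]Z=\gamma_1\uU Z=\gamma_1L .
\]
This is \eqref{com} for $j=1$. The general case follows by induction, because $(Z+\gamma_1)\cK\subset\cK Z+\cK$.
\end{proof}

\section{Exact solutions}\label{sec_ex}

Fix $m\ge5$. With $w$ as in Section~\ref{sec_red}, set
\[
\cX(t)=\sum_{|\alpha|\le m+1}\|\p_{t,x}^\alpha w(t)\|,\qquad
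\eta=\|w_0\|_{H^{m+1}}+\|w_1\|_{H^m}+\sup_{t\le T}\sum_{|\alpha|\le m}\|\p^\alpha_{t,x}f(t)\| .
\]

\begin{proposition}\label{prop_ex}
There is $K$ such that, if $h$ is small and $\eta\le h^K$, then the solution is smooth on $[0,T]\times\R^3$ and $\sup_{t\le T}\cX(t)\le h^{-K}\eta$.
\end{proposition}

\begin{proof}
We write $y\lesssim z$ if $y\le Ch^{-K'}z$, where $C$ and $K'$ depend only on $m$ and on the asymptotic solution. Such losses are allowed everywhere except in the coefficient of Gronwall's inequality. We work on an interval $[0,t_1]$ on which the solution exists and $\bar\cX:=\sup_{[0,t_1]}\cX\le h$. Set
\[
\cY(t)^2=\sum_{j\le m}\|Z^jw(t)\|_h^2 .
\]
Clearly $\cY\le C\cX$.

\smallskip
\emph{Step 1: the nonlinear terms.} Let $d=\curl w$, and let $S=F'(x,D^a+d)-M$, which is a symmetric matrix. By Sobolev embedding, the derivatives of $d$ of order at most $m-2$ are bounded pointwise by $C\cX$. In particular, $|S|+|\p_{t,x}S|\lesssim\cX$.

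The function $\cN$ vanishes to second order at $d=0$. Hence each term of $\p^\alpha\cN(d)$ contains at least two factors that are derivatives of $d$, possibly of order zero. If $|\alpha|\le m+1$, all these factors but one have order at most $(m+1)/2\le m-2$. The terms in which one factor takes all the derivatives add up to $S\p^\alpha d$. Therefore
\begin{equation}\label{nl}
\|\p^\alpha\cN(d)\|\lesssim\cX^2\quad(|\alpha|\le m),\qquad
\|\p^\alpha\cN(d)-S\p^\alpha d\|\lesssim\cX^2\quad(|\alpha|=m+1).
\end{equation}
We compute the time derivatives of $w$ at $t=0$ successively from \eqref{diff}, using the same product estimate. This gives $\cX(0)\lesssim\eta$, provided that $\eta$ is at most a large power of $h$.

\smallskip
\emph{Step 2: derivatives along $Z$.} We apply Lemma~\ref{lem_en} to $W=Z^jw$, for $j\le m$, and express $LW$ by \eqref{com}.

Consider first $\langle K_{ij}Z^iw,ZW\rangle$, where $i<j$. The parts $G$ and $GZ$ of $K_{ij}$ contribute at most $C\cY^2$. For a part $g^*g'$, Lemma~\ref{lem_good} and \eqref{ibp} give
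\[
\langle g'Z^iw,gZW\rangle=\frac d{dt}\langle g'Z^iw,gW\rangle-\langle g'Z^{i+1}w,gW\rangle+O(\cY^2).
\]
The middle term on the right is also $O(\cY^2)$. The expression under $d/dt$ is bounded by $C\|Z^iw\|_h\|W\|_h$.

Consider next $\langle(Z+\gamma_1)^jLw,ZW\rangle$, where $Lw=-f-\curl\cN(d)$. The contribution of $f$ is $\lesssim\eta\cX$. If $j<m$, that of $\cN$ is $\lesssim\cX^3$ by \eqref{nl}. If $j=m$, we use that $Z$ has the scalar principal part $U$. By \eqref{nl},
\[
\big\|(Z+\gamma_1)^m\curl\cN(d)-\curl(S\curl W)\big\|\lesssim\cX^2 .
\]
Since $S$ is symmetric, \eqref{ibp} shows that
\[
\Big|\langle\curl(S\curl W),ZW\rangle-\frac12\frac d{dt}\langle S\curl W,\curl W\rangle\Big|\lesssim\cX^3 .
\]
The expression under $d/dt$ is $\lesssim\cX^3$ as well.

Integrating in time, we obtain
\[
\|Z^jw(t)\|_h^2\le C\sum_{i<j}\|Z^iw(t)\|_h^2+C\int_0^t\cY^2\,dt'+\rho,\qquad \rho\lesssim\eta^2+\eta\bar\cX+\bar\cX^3 .
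\]
Induction on $j$ removes the sum. Since $C$ is independent of $h$, Gronwall's inequality yields
\begin{equation}\label{Yest}
\sup_{[0,t_1]}\cY^2\lesssim\eta^2+\eta\bar\cX+\bar\cX^3 .
\end{equation}

\smallskip
\emph{Step 3: the remaining derivatives.} The operator $Q$ is in divergence form, with coefficients in $\cS$. Applying \eqref{coer} to $\p_x^\alpha W$ with $|\alpha|=l-1$, and commuting, we get the elliptic estimate
\begin{equation}\label{ell}
\|W\|_{H^l}\lesssim\|QW\|_{H^{l-2}}+\|W\|_{H^{l-1}},\qquad l\ge2 .
\end{equation}
Set $N_{j,l}=\|Z^jw\|_{H^l}$. The operator $Z-\p_t$ is spatial, of first order, and has slow coefficients. So for each $\ell$, the sum of the $N_{j,l}$ with $j+l\le\ell$ is equivalent to $\sum_{|\alpha|\le\ell}\|\p^\alpha_{t,x}w\|$.

If $l\le1$ and $j+l\le m+1$, then $N_{j,l}\lesssim\cY$. Let $l\ge2$ and $j+l\le m+1$. By \eqref{Ldec} and \eqref{com},
\[
QZ^jw=(Z+\gamma_1)^jLw+\sum_{i<j}K_{ij}Z^iw-GZ^jw-(Z-2u\cdot\nabla-\Gamma)Z^{j+1}w .
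\]
By \eqref{nl}, the first term on the right is $\lesssim\eta+\cX^2$ in $H^{l-2}$. The second and third terms involve at most $j+1$ derivatives of $w$. Thus \eqref{ell} gives
\[
N_{j,l}\lesssim\eta+\cX^2+N_{j+2,l-2}+N_{j+1,l-1}+\sum_{j'+l'<j+l}N_{j',l'} .
\]
By induction on $j+l$, and on $l$ for $j+l$ fixed, we conclude that
\begin{equation}\label{Xest}
\cX\lesssim\cY+\eta+\cX^2 .
\end{equation}

\smallskip
\emph{Step 4: continuation.} By Step 1, \eqref{Yest} and \eqref{Xest}, there is $K_1\ge1$ such that, for $\eta\le h^{K_1}$,
\[
\cX(0)\le Ch^{-K_1}\eta,\qquad \bar\cX^2\le Ch^{-K_1}\big(\eta^2+\eta\bar\cX+\bar\cX^3\big).
\]
If $\bar\cX\le h^{K_1+1}$ and $h$ is small, we can absorb the cubic term, and then $\bar\cX\le h^{-K_1-1}\eta$. Take $K=2K_1+3$ and $\eta\le h^K$. The bound $\bar\cX\le h^{K_1+1}$ holds for small $t_1$, and it implies the stronger bound $\bar\cX\le h^{K_1+2}$. By continuity, it persists as long as the solution exists. It controls $(D-D^a,B-B^a)$ in $W^{1,\infty}$, so the solution extends to $[0,T]$.
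\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $(D_h,B_h)$ be the solution with $w_0=w_1=0$. Then $\eta=O(h^\infty)$ for every $m$, so (a) follows from Propositions~\ref{prop_as} and~\ref{prop_ex}.

For (b), we replace $w_0$ by its divergence free part. This keeps $\curl w_0$ and does not increase $\|w_0\|_{H^{m+1}}$. Then $\eta\le2h^N$ for small $h$. We apply Proposition~\ref{prop_ex} to both solutions, and increase $K$ by one.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec_foc}

We first find an exponentially decaying solution of the linearized equation. Write $c=c_\infty$, and take $h=1$, so that $\theta=x_1-ct$. Now
\[
M=c^2\Id-Y\otimes Y,\qquad Y=r(0,\cos\theta,\sin\theta),\qquad r^2=-2s_\infty\kappa_s(s_\infty),
\]
and $0<r<c$ by \eqref{hyp}.

\begin{lemma}\label{lem_mode}
The equation $\p_t^2w+\curl(M\curl w)=0$ has a solution $w=e^{\sigma t+i\varepsilon x_2}W(\theta)$, where $\varepsilon>0$, $\operatorname{Re}\sigma<0$, the function $W$ is smooth and $2\pi$-periodic, and $\curl w\not\equiv0$.
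\end{lemma}

\begin{proof}
Let $\sigma=\varepsilon z$, where $z$ lies in a small closed disc centered at
\[
z_0=-cr(4c^2-r^2)^{-1/2}.
\]
For odd integers $\ell$, set
\[
\xi_\ell=(\ell,\varepsilon,0),\qquad d_\ell=(\sigma-ic\ell)^2+c^2|\xi_\ell|^2=\varepsilon\big(-2icz\ell+\varepsilon(z^2+c^2)\big).
\]
For small $\varepsilon$, $|d_\ell|$ is comparable to $\varepsilon|\ell|$. Given an even function $\varrho(\theta)$, define $W$ by its Fourier coefficients,
\[
W_\ell=i\,d_\ell^{-1}\,\xi_\ell\times(\varrho Y)_\ell .
\]
Then $w$ is divergence free, and $\p_t^2w-c^2\Delta w=\curl(e^{\sigma t+i\varepsilon x_2}\varrho Y)$. So $w$ is a solution if $Y\cdot\curl w=e^{\sigma t+i\varepsilon x_2}\varrho$. Since $Y_1=0$, this condition is $\varrho=(\mathcal T_0+\mathcal T_1)\varrho$, where
\[
\mathcal T_0\varrho=Y\cdot\sum_\ell\frac{\ell^2}{d_\ell}(\varrho Y)_\ell e^{i\ell\theta},\qquad
\mathcal T_1\varrho=Y_3\sum_\ell\frac{\varepsilon^2}{d_\ell}(\varrho Y_3)_\ell e^{i\ell\theta}.
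\]
The operator $\mathcal T_1$ has norm $O(\varepsilon)$ on $L^2(S^1)$, and it is bounded on all Sobolev spaces. The operator $\mathcal T_0$ is diagonal. Its eigenvalue on $e^{ij\theta}$, for $j$ even, is
\[
\frac{r^2}2\Big(\frac{(j+1)^2}{d_{j+1}}+\frac{(j-1)^2}{d_{j-1}}\Big)=\frac{ir^2j}{2cz\varepsilon}+\frac{r^2(z^2+c^2)}{4c^2z^2}+O(\varepsilon),
\]
uniformly in $j$. On functions of mean zero, $1-\mathcal T_0$ therefore has an inverse of norm $O(\varepsilon)$, which gains one derivative.

We take $\varrho=1+\tilde\varrho$, with $\tilde\varrho$ of mean zero. A Neumann series solves the mean zero part of the equation. The solution $\tilde\varrho$ is $O(\varepsilon^2)$ in $L^2$, holomorphic in $z$, and smooth in $\theta$. The mean of the equation becomes
\[
1-\frac{r^2(z^2+c^2)}{4c^2z^2}+O(\varepsilon)=0,
\]
with a holomorphic remainder. The main term has a simple zero at $z_0<0$. By Rouch\'e's theorem, there is a root near $z_0$ for small $\varepsilon$. Since $\varrho\not\equiv0$, we have $\curl w\not\equiv0$.
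\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $y(t,x)$ be the real part of the solution in Lemma~\ref{lem_mode}, evaluated at $(t/h,x/h)$. It solves the equation linearized at the plane wave \eqref{plane}. With $\sigma_0=-\operatorname{Re}\sigma>0$, it satisfies
\[
|y|+h|\p_{t,x}y|\le Ce^{-\sigma_0t/h}.
\]
Choose $0\le\psi\in C_0^\infty(\{|x|<1\})$, not identically zero, and set
\[
w_0=0,\qquad w_1=h^{N+2}\curl\big(\psi\curl y(0,\cdot)\big),\qquad t_h=Nh|\log h|/\sigma_0 .
\]
Let $\eta$ be the supremum in the theorem. We may assume that $\eta\le h^{N/2}$. The function $w$ of Section~\ref{sec_red} then solves \eqref{diff} with $f=0$, and by finite speed it is supported in a fixed ball. Consider
\[
J(t)=\langle\p_tw,y\rangle-\langle w,\p_ty\rangle .
\]
By periodicity, for small $h$,
\[
J(0)=h^{N+2}\int\psi\,|\curl y(0,x)|^2\,dx\ge C^{-1}h^N .
\]
Since $M$ is symmetric, $J'=-\langle\cN(\curl w),\curl y\rangle$. Hence
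\[
|J(t_h)-J(0)|\le C\eta^2\int_0^\infty h^{-1}e^{-\sigma_0t/h}\,dt\le C\eta^2 .
\]
On the other hand, $|\p_tw|\le\eta$ and $|w|\le t_h\eta$. Therefore $|J(t_h)|\le C\eta|\log h|\,h^N=o(h^N)$. It follows that $\eta^2\ge C^{-1}h^N$.
\end{proof}

\section{Concluding remarks}

The sign of $\kappa_s$ plays two roles. It makes the limit system hyperbolic, as \eqref{wave} shows, and it makes the energy in Lemma~\ref{lem_en} positive. In a focusing medium, the symbol of \eqref{wave} has nonreal roots for modulations transverse to the beam. Lemma~\ref{lem_mode} shows that these roots are present in the Maxwell system itself.

Theorem~\ref{thm1} requires $s_0\kappa_s$ to be bounded below, because we divide by this quantity in \eqref{h1} and in the definition of $\gamma$. It does not describe the dark edge of a beam, or the entry of a beam into a compactly supported nonlinearity such as the one in \cite{ES}. There the weakly and the strongly nonlinear regimes meet, and a transition layer should be expected. We have also not treated a DC field, or the continuation past a singularity of \eqref{lim}.

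The coefficient in \eqref{lim} is the speed $c(x,s)$ at finite intensity, rather than a Taylor coefficient at zero field. By \eqref{lead}, the intensity and the direction of the limit beam can be read off from the exact fields. It is natural to ask whether observing them outside an inhomogeneity determines $c(x,s)$ inside it. We leave this inverse problem open.

\end{document}
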